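\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\MS}{MS}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\ord}{ord}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\title{Isoresidual curves via Laurent polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Isoresidual fibration, Translation surfaces, Laurent polynomials, Saddle connections}

\begin{document}

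\begin{abstract}
In a stratum of meromorphic one-forms on the Riemann sphere with two zeros, the forms with prescribed nonresonant residues make up a complex curve with a canonical translation structure. Chen, Gendron, Prado and Tahar determined its singularities and the periods of its saddle connections. We give a short proof of their theorem. Each form is encoded by a Laurent polynomial, whose coefficients give a closed formula for the translation structure. The curve is compactified by the implicit function theorem, and each of its saddle connections is matched with a simple loop on the sphere that has the same period.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\mu=(a_1,a_2,-b_1,\dots,-b_p)$ be a partition of $-2$ with $a_i,b_j\geq1$ and $p\geq2$, and put $a=a_1+a_2$. The stratum $\cH=\cH(\mu)$ consists of the one-forms on $\CC\PP^1$ with labeled zeros $z_1,z_2$ of orders $a_1,a_2$ and labeled poles $q_1,\dots,q_p$ of orders $b_1,\dots,b_p$, up to isomorphism. By the \emph{residue} at a pole we mean the integral over a small positive loop around it. Taking residues defines a map
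$$\res\colon\cH\to\cR_p=\{\lambda\in\CC^p \mid \lambda_1+\dots+\lambda_p=0\}.$$
For $S\subset[p]=\{1,\dots,p\}$, write $\lambda_S=\sum_{j\in S}\lambda_j$ and $b_S=\sum_{j\in S}b_j$. Let $\cB\subset\cR_p$ be the complement of the \emph{resonance arrangement}, that is, the set where $\lambda_S\neq0$ for all nonempty proper $S$. On the \emph{isoresidual fiber} $\cF_\lambda=\res^{-1}(\lambda)$, the branches of the relative period $w=\int_{z_1}^{z_2}\omega$ differ by constants, so $\omega_\lambda=dw$ is a well-defined one-form.

For forms with a single zero the fibers are finite. They were counted by Sugiyama \cite{Su} for simple poles, by Gendron and Tahar \cite{GT22} over $\cB$, and by Chen and Prado \cite{CP} in general. Das \cite{Das} extended the count to positive characteristic. The case of two zeros is the subject of \cite{CGPT}. More recently, Chen, Mullane, Salter and Tahar \cite{CMST} proved that the residual map of any stratum is a locally trivial fibration over each open flat of the arrangement. They use a refinement of the multi-scale compactification or, in genus zero, polyhedral decompositions of the fibers.

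The purpose of this note is to give a simpler proof of the main theorem of \cite{CGPT}.

\subsection{Main results}

To a partition $[p]=I\sqcup J\sqcup K$ into possibly empty sets we attach the integers
$$c_1=a_1+1-b_I,\qquad c_2=a_2+1-b_J,$$
whose sum is $b_K$. We use the notation
$$f(a,p)=\frac{a!}{(a+2-p)!},\qquad f_1=f(a_1,|I|+1),\qquad f_2=f(a_2,|J|+1).$$
When $c_1,c_2>0$, let $g=\gcd(c_1,c_2)$. Let $\Xi$ be the number of forms in $\cH(c_1-1,c_2-1,(-b_k)_{k\in K})$, up to scale, all of whose residues vanish. A zero of order $0$ is understood as a marked point. A closed expression for $\Xi$, which we do not need, is given in \cite[Proposition~2.1]{CMSZ}.

The following is Theorem~1.2 of \cite{CGPT}, with the description of the poles written out.

\begin{thm}[Chen--Gendron--Prado--Tahar]\label{thm:main}
Let $\lambda\in\cB$. The closure $\overline{\cF}_\lambda$ of $\cF_\lambda$ in the multi-scale compactification is a compact Riemann surface, not necessarily connected, on which $\omega_\lambda$ is meromorphic. Moreover:
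\begin{enumerate}
\item the zeros and poles of $\omega_\lambda$ are exactly the points of $\overline{\cF}_\lambda\setminus\cF_\lambda$;
\item there are $f(a,p)$ zeros, all of order $a$;
\item there is at least one pole, and the poles are those listed in Table~\ref{tab:poles}, where $I\sqcup J\sqcup K$ runs over the partitions with $c_1=c_2=0$ or $c_1,c_2>0$;
\item the number of saddle connections of $\omega_\lambda$ is finite;
\item the period of each of them is $\lambda_S$ for some nonempty proper $S\subset[p]$;
\item the connected components of $(\overline{\cF}_\lambda,\omega_\lambda)$ all lie in one connected component of one stratum;
\item this stratum component does not depend on $\lambda$.
\end{enumerate}
\end{thm}

\begin{table}[ht]
\centering
\begin{tabular}{llccc}
\toprule
\multicolumn{2}{l}{Partition} & Number & Order & Residue\\
\midrule
$c_1=c_2=0$ & & $f_1f_2$ & $1$ & $\lambda_J$\\
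$c_1,c_2>0$ & $I\neq\emptyset$, $J\neq\emptyset$ & $gf_1f_2\Xi$ & $1+\lcm(c_1,c_2)$ & $(c_1\lambda_J-c_2\lambda_I)/g$\\
 & $I=\emptyset$, $J\neq\emptyset$ & $f_2\Xi$ & $1+c_2$ & $\lambda_J$\\
 & $I\neq\emptyset$, $J=\emptyset$ & $f_1\Xi$ & $1+c_1$ & $-\lambda_I$\\
 & $I=J=\emptyset$ & $\Xi$ & $2$ & $0$\\
\bottomrule
\end{tabular}
\medskip
\caption{The poles of $\omega_\lambda$.}\label{tab:poles}
\end{table}

Put $n_i=a_i+1$ and place the zeros at $z_1=0$ and $z_2=\infty$. Every form of $\cH$ can then be written as
\begin{equation}\label{eq:L}
\omega=\frac{dz}{zL(z)},\qquad L=L_{n_2}\,z^{-n_1}\prod_{j=1}^p(z-q_j)^{b_j}=\sum_{k=-n_1}^{n_2}L_kz^k .
\end{equation}
The constant term $L_0$ and the nonzero number $\Delta=L_{-n_1}^{n_2}L_{n_2}^{n_1}$ do not change when $z$ is rescaled, so they are functions on $\cH$. Our starting point is the identity
\begin{equation}\label{eq:key}
L_0\,\omega_\lambda=-\frac{1}{n_1n_2}\,\frac{d\Delta}{\Delta}\qquad\text{on }\cF_\lambda,
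\end{equation}
which gives the orders of all the singularities of $\omega_\lambda$ at once.

In \cite{CGPT}, the boundary is found through a smoothing theorem for multi-scale differentials with linear residue conditions, and the poles are analyzed with prong-matchings and log period coordinates. Here these tools are replaced by the implicit function theorem and \eqref{eq:key}. The multi-scale space enters only when we identify the closure with a compact curve that has already been constructed.

The proof of (4) and (5) in \cite{CGPT} uses the cylinders of the fiber, a finiteness criterion for saddle connections, decorated graphs and the action of $\mathrm{GL}_2^+(\mathbb R)$. We prove (5) directly, by applying the residue theorem to one loop, and (4) is an immediate consequence.

Some ingredients are borrowed. Our normal forms follow the list of degenerations found in \cite{CGPT}. The count of forms with one zero by B\'ezout's theorem, which we include with its proof, is due to Sugiyama \cite{Su} for simple poles and to Das \cite{Das} in general. Das also uses a one-zero version of the rescaling argument in Lemma~\ref{lem:cluster}. The invariance of the horizontal foliation under real changes of a relative period is well known for holomorphic forms \cite{MW,BSW}. We prove what we need of it by Moser's method \cite{Mo}.

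\subsection{Organization of the paper}
\begin{itemize}
\item In Section~\ref{sec:background}, we treat period coordinates and forms with one zero, and we prove \eqref{eq:key}.
\item In Section~\ref{sec:compact}, we compactify the fibers and compare the result with the multi-scale closure.
\item In Section~\ref{sec:translation}, we study the singularities and saddle connections of $\omega_\lambda$ and prove Theorem~\ref{thm:main}.
\end{itemize}

\section{Meromorphic differentials on the Riemann sphere}\label{sec:background}

In this section, strata have $n\in\{1,2\}$ zeros, possibly of order $0$, and $p\geq3-n$ poles. Such a stratum is a $\CC^*$-bundle over $\mathcal M_{0,n+p}$, hence a connected manifold of dimension $n+p-2$.

\subsection{Period coordinates}\label{sub:periods}

Represent a tangent vector to the stratum by a deformation $\dot\omega$ in which the zeros do not move. Then $\dot\omega$ has order at least $a_i$ at $z_i$ and at least $-b_j-1$ at $q_j$. We call the vector \emph{isoresidual} if the residues are stationary along it. In that case $\dot\omega=dh$ for a rational function $h$, and:
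\begin{itemize}
\item $h-h(z_i)$ vanishes to order at least $a_i+1$ at $z_i$;
\item the only poles of $h$ are at the $q_j$, of order at most $b_j$;
\item the vector field $-h/\omega$ takes the value $\dot q_j$ at $q_j$, by comparison of leading terms;
\item $\dot w=h(z_2)-h(z_1)$ if $n=2$.
\end{itemize}
The following standard fact is a direct consequence.

\begin{lem}\label{lem:periods}
The residue vector in $\cR_p$, together with $w$ if $n=2$, gives local coordinates on the stratum.
\end{lem}

\begin{proof}
If all these periods are stationary, we can choose $h$ to vanish at every $z_i$. Then $h/\omega$ is a holomorphic vector field on the sphere that vanishes at the $z_i$, and the Lie derivative of $\omega$ along it is $dh=\dot\omega$. So the tangent vector is zero. The dimensions agree, and the lemma follows.
\end{proof}

In particular, for $n=2$ the fiber $\cF_\lambda$ is a smooth curve on which $\omega_\lambda$ is holomorphic and nowhere zero.

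\subsection{Strata with one zero}

The two parts of the next lemma are known from \cite{GT21} and \cite{GT22}.

\begin{lem}\label{lem:one}
Consider a stratum $\cH(a,-b_1,\dots,-b_p)$ with $p\geq2$.
\begin{enumerate}
\item Each of its forms has a nonzero residue.
\item For $\lambda\in\cB$, exactly $f(a,p)$ of its forms have residues $\lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
Put the zero at $\infty$ and $q_p$ at $0$. Up to scale, the form is $dz/Q$ with $Q=\prod(z-q_j)^{b_j}$. If it were exact, its primitive would have degree $a+2-p$ and local degree $a+1$ at $\infty$. This is impossible, so its residue vector $r(q)$ is nonzero.

For (2), we allow the $q_j$ to coincide, so that $q$ ranges over $\CC\PP^{p-2}$. Let $R=\prod(z-q_j)^{b_j-1}$, and let $V_q$ be the space of polynomials $F$ with $\deg F\leq a$ and $R\mid F'$. A basis is given by $1$ and the polynomials $F_k=\int_0^z\zeta^kR(\zeta)\,d\zeta$ for $0\leq k\leq p-3$. The $p-2$ equations
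$$E_k(q,\lambda):=\sum_j\lambda_jF_k(q_j)=0$$
are homogeneous in $q$, of degrees $a+3-p,\dots,a$. They say that $\sum\lambda_jF(q_j)=0$ for all $F\in V_q$.

Suppose that the $q_j$ take only $m$ values, with $2\leq m<p$. As $\deg R+m\leq a+1$, Hermite interpolation gives an $F\in V_q$ equal to $1$ at one of these values and to $0$ at the others. Since $\lambda\in\cB$, the point $q$ is not a solution.

Suppose that the $q_j$ are distinct. Evaluation at them embeds $V_q$ as a hyperplane of $\CC^p$, because an element of the kernel is divisible by $Q$. The residue theorem for $F\,dz/Q$ shows that $r(q)$ annihilates this hyperplane. So $q$ is a solution if and only if $r(q)\in\CC^*\lambda$, and the solutions correspond to the forms to be counted.

Finally, let $\dot q$ satisfy the linearized equations at a solution. Differentiating $E_k(q,r(q))=0$ gives $E_k(q,\dot r)=0$ for all $k$, so $\dot r\in\CC r$. By Lemma~\ref{lem:periods}, $\dot q$ is zero as a tangent vector to $\CC\PP^{p-2}$. All solutions are therefore simple, and by B\'ezout's theorem there are $(a+3-p)\cdots a=f(a,p)$ of them.
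\end{proof}

\subsection{Strata with two zeros}

We now take $n=2$ and use the notation \eqref{eq:L}.

\begin{prop}\label{prop:formulas}
The identity \eqref{eq:key} holds for every $\lambda\in\cR_p$. Moreover, the form
\begin{equation}\label{eq:exact}
\omega_\lambda+\frac1{2\pi\mathrm i}\sum_j\lambda_j\frac{dq_j}{q_j}
\end{equation}
is exact on $\cF_\lambda$.
\end{prop}

\begin{proof}
For an isoresidual vector we have $dh=-\dot L\,dz/(zL^2)$. Integrating near $0$ and near $\infty$ gives
$$h=h(0)-\frac{\dot L_{-n_1}}{n_1L_{-n_1}^2}\,z^{n_1}+\cdots,\qquad h=h(\infty)+\frac{\dot L_{n_2}}{n_2L_{n_2}^2}\,z^{-n_2}+\cdots .$$
The product $hL$ has no pole in $\CC^*$, so it is a Laurent polynomial. We compute its constant term from each of the two expansions:
$$h(0)L_0-\frac{\dot L_{-n_1}}{n_1L_{-n_1}}=h(\infty)L_0+\frac{\dot L_{n_2}}{n_2L_{n_2}} .$$
Since $\dot w=h(\infty)-h(0)$, this is \eqref{eq:key}.

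Next, partial fractions give $\omega=d\psi+\frac1{2\pi\mathrm i}\sum\lambda_j\frac{dz}{z-q_j}$ with $\psi$ rational. Hence, up to a local constant, $w=\psi(\infty)-\psi(0)-\frac1{2\pi\mathrm i}\sum\lambda_j\log q_j$. The function $\psi(\infty)-\psi(0)$ is single-valued on $\cF_\lambda$, and it is a primitive of \eqref{eq:exact}.
\end{proof}

\begin{cor}\label{cor:residueless}
If all residues of $\omega$ vanish, then $L_0\neq0$, and every isoresidual vector at $\omega$ is a multiple of the scaling vector $\dot\omega=\omega$.
\end{cor}

\begin{proof}
The scaling vector is isoresidual, with $\dot w=w$ and $\dot L=-L$. So \eqref{eq:key} reads $L_0w=1/n_1+1/n_2$. Thus $L_0\neq0$ and the scaling vector is nonzero. By Lemma~\ref{lem:periods}, the isoresidual vectors form a line.
\end{proof}

\section{Compactification of isoresidual curves}\label{sec:compact}

We return to the stratum $\cH$ of the introduction and put $\cH_\cB=\res^{-1}(\cB)$.

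\subsection{Normal forms}\label{sub:normal}

We write $L$ in three ways, in terms of a parameter $\tau$ and a vector $v\in\CC^{p-1}$:
\begin{align}
L&=\tau^{\ell}z^{-n_1}\prod_{j=1}^p(z-1-\tau x_j)^{b_j},\tag{Z}\\
L&=\kappa\prod_{i\in I}\Bigl(1-\frac{\tau x_i}z\Bigr)^{b_i}\prod_{j\in J}(1-y_jz)^{b_j},\tag{H}\\
L&=\tau^{\ell}z^{-c_1}\prod_{i\in I}\Bigl(1-\frac{\tau^{m_1}x_i}z\Bigr)^{b_i}\prod_{k\in K}(1-u_kz)^{b_k}\prod_{j\in J}(1-\tau^{m_2}y_jz)^{b_j}.\tag{V}
\end{align}
\begin{itemize}
\item In (Z), $v=x$ with $x_p=0$, and $\ell=-(a+1)$. We set $K=\emptyset$.
\item There is one form (H) for each partition with $c_1=c_2=0$, so that $K=\emptyset$. Here $v=(\kappa,x,y)$ with $x_{\min I}=y_{\min J}=1$. We set $\ell=0$.
\item There is one form (V) for each partition with $c_1,c_2>0$, so that $K\neq\emptyset$. Here $v=(x,u,y)$ with $u_{\min K}=1$. The exponent $\ell$ is $\lcm(c_1,c_2)$, $c_2$, $c_1$ or $1$ in the last four rows of Table~\ref{tab:poles} respectively, and $m_i=\ell/c_i$.
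\end{itemize}
For each normal form, let $U$ be the set of pairs $(\tau,v)$ satisfying the following conditions. The entries of each tuple $x,u,y$ are distinct. In (H) and (V), all entries of $v$ are nonzero. If $\tau\neq0$, the roots $q_1,\dots,q_p$ are distinct and nonzero. The last condition is automatic for small $\tau$, so $U$ is open.

Every element of $\cH$ can be put in each normal form, by rescaling $z$ so that $q_p$, $q_{\min J}$ or $q_{\min K}$, respectively, equals $1$. In (H) this determines $(\tau,v)$, and we let $G$ be the trivial group. In (Z) and (V) it determines $\tau^\ell$, and a choice of $\tau$ determines $v$. The choices are permuted by the group $G$ of $|\ell|$-th roots of unity, which acts on $U$ by
$$\xi\cdot(\tau,x)=(\xi\tau,\xi^{-1}x),\qquad \xi\cdot(\tau,x,u,y)=(\xi\tau,\xi^{-m_1}x,u,\xi^{-m_2}y).$$
By the choice of $\ell$, this action is free even at $\tau=0$. Thus $U/G$ is a manifold whose open subset $\{\tau\neq0\}$ is $\cH$.

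In suitable coordinates on the sphere, $\omega$ extends holomorphically in $(\tau,v)$ to $\tau=0$. We call the values there the \emph{limit forms}. They are found by substitution. Put
$$\alpha_x=\frac{\zeta^{a_1}\,d\zeta}{\prod_{i\in I}(\zeta-x_i)^{b_i}},\qquad \beta_y=-\frac{\zeta^{a_2}\,d\zeta}{\prod_{j\in J}(\zeta-y_j)^{b_j}} .$$
\begin{itemize}
\item In (Z), the coordinate $\zeta=(z-1)/\tau$ gives $\eta=d\zeta/\prod(\zeta-x_j)^{b_j}$. The map $x\mapsto\eta$ is a covering of degree $a+1$ of $\cH(a,-b_1,\dots,-b_p)$.
\item In (H), the coordinates $\zeta=z/\tau$ and $\zeta=1/z$ give $\eta_1=\alpha_x/\kappa$ and $\eta_2=\beta_y/\kappa$. The maps $(\kappa,x)\mapsto\eta_1$ and $(\kappa,y)\mapsto\eta_2$ are isomorphisms onto
\begin{equation}\label{eq:lower}
\cH(a_1,(-b_i)_{i\in I},-c_1-1)\quad\text{and}\quad\cH(a_2,(-b_j)_{j\in J},-c_2-1).
\end{equation}
\item In (V), if $I\neq\emptyset$, the coordinate $\zeta=z/\tau^{m_1}$ gives $\eta_1=\alpha_x$. If $J\neq\emptyset$, the coordinate $\zeta=1/(\tau^{m_2}z)$ gives $\eta_2=\beta_y/\prod_K(-u_k)^{b_k}$. For fixed $u$, the maps $x\mapsto\eta_1$ and $y\mapsto\eta_2$ are coverings of degrees $c_1$ and $c_2$ of the strata \eqref{eq:lower}. In the coordinate $z$, it is $\tau^\ell\omega$ that extends, with limit
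$$\eta_0=\frac{z^{c_1-1}\,dz}{\prod_{k\in K}(1-u_kz)^{b_k}} .$$
The map $u\mapsto[\eta_0]$ is an isomorphism onto $\PP\cH(c_1-1,c_2-1,(-b_k)_{k\in K})$.
\end{itemize}
To check the degrees, note that multiplying $\zeta$ and the poles by $\xi$ multiplies $\eta$, $\alpha_x$ and $\beta_y$ by $\xi^{-(a+1)}$, $\xi^{c_1}$ and $\xi^{c_2}$.

\subsection{The boundary of isoresidual curves}\label{sub:boundary}

Let $W\subset U\times\cB$ be defined by the equations
\begin{equation}\label{eq:W}
\Res_{q_j}\omega=\lambda_j\quad(j\notin K),\qquad \Res_{q_k}(\tau^\ell\omega)=\tau^\ell\lambda_k\quad(k\in K).
\end{equation}
They are holomorphic at $\tau=0$, since in the coordinates above each residue is locally an integral over a fixed circle. The part of $W/G$ where $\tau\neq0$ is $\cH_\cB$. The points of $W/G$ where $\tau=0$ will be called \emph{boundary points}.

\begin{prop}\label{prop:boundary}
Near each boundary point, $W/G$ is a manifold with local coordinates $(\tau,\lambda)$. The number of boundary points over a given $\lambda$ is $f(a,p)$ for {\rm(Z)}, and is the number given in Table~\ref{tab:poles} for {\rm(H)} and {\rm(V)}.
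\end{prop}

\begin{proof}
By the residue theorem, one of the equations \eqref{eq:W} can be dropped, with index in $K$ if $K\neq\emptyset$. This leaves $p-1$ equations for $v\in\CC^{p-1}$. At $\tau=0$ they say that $\eta_0$ has zero residues, and that $\eta,\eta_1,\eta_2$ have the residues $\lambda_j$ at their finite poles.

Let $\dot v$ satisfy the linearized equations at $\tau=0$. In (V), Corollary~\ref{cor:residueless} applied to $\eta_0$ gives $\dot u=0$. The forms $\eta,\eta_1,\eta_2$ have a single zero, so the other entries of $\dot v$ vanish by Lemma~\ref{lem:periods}. The implicit function theorem now expresses $v$ as a holomorphic function of $(\tau,\lambda)$.

The tuples $((\lambda_i)_{i\in I},-\lambda_I)$ and $((\lambda_j)_{j\in J},-\lambda_J)$ are nonresonant. So Lemma~\ref{lem:one} leaves $f(a,p)$, $f_1$ and $f_2$ choices for $\eta$, $\eta_1$ and $\eta_2$. In (Z) this gives $(a+1)f(a,p)$ solutions $v$. In (H) it gives $f_1f_2$ solutions, since $\eta_1$ and $\eta_2$ impose the same value $\kappa=2\pi\mathrm i/\lambda_I$. In (V) it gives $(c_1f_1)\,\Xi\,(c_2f_2)$ solutions, where the factor of an empty set $I$ or $J$ is omitted. It remains to divide by $|G|$.
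\end{proof}

We glue the spaces $W/G$ of all the normal forms along $\cH_\cB$ and call the result $\widehat\cH$. It is Hausdorff, because a sequence that tends to a boundary point determines the normal form through the limits of the ratios $q_i/q_j$. Indeed, these limits all equal $1$ only in (Z). In the other cases, group the poles into classes of comparable moduli, and add up the orders class by class, starting from the smallest moduli. In (H) the running total reaches $n_1$ exactly, after the class $I$. In (V) it jumps over $n_1$, at the class $K$.

By Lemma~\ref{lem:periods} and Proposition~\ref{prop:boundary}, the map $\widehat\cH\to\cB$ is a holomorphic submersion. We denote its fibers by $\widehat\cF_\lambda$.

\subsection{Compactness}\label{sub:proper}

Consider a sequence of forms $\omega\in\cH_\cB$ whose residues $\lambda$ converge in $\cB$. We omit the index and pass to subsequences freely. We write $A\asymp B$ if $A/B$ and $B/A$ are bounded.

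Choose a coordinate on each sphere. We may assume that the zeros and poles converge. For suitable constants $\eps$, the forms $\eps\omega$ then converge to a nonzero form $\theta$ away from the limit points. The order of $\theta$ at a point is the sum of the orders of the singularities that tend to it. Integrating over a small circle shows that its residue there is
\begin{equation}\label{eq:limres}
\lim\eps\lambda_S,\qquad\text{where $S$ is the set of poles tending to that point.}
\end{equation}

A \emph{cluster} is the set $T$ of all singularities with a given limit, provided that $|T|\geq2$. Its \emph{weight} is $c=1+\sum_{q\in T}\ord_q\omega$. We call $T$ \emph{admissible} in two cases: if it consists of poles, so that $c<0$, or if it contains exactly one zero and $c\geq0$.

\begin{lem}\label{lem:cluster}
Let $T$ be an admissible cluster of weight $c$ and spherical diameter $\rho$. Then $\eps\asymp\rho^c$, and all mutual distances in $T$ are $\asymp\rho$.
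\end{lem}

\begin{proof}
We may assume that the limit of $T$ is finite. Fix $q_0\in T$ and put $z=q_0+\rho\zeta$. In the coordinate $\zeta$, the points $q\in T$ have finite limits $\zeta_q$, not all equal, and the other singularities tend to $\infty$. Factoring $\omega$ shows that, for some $C\neq0$,
\begin{equation}\label{eq:zoom}
\eps\rho^{-c}\omega\longrightarrow C\prod_{q\in T}(\zeta-\zeta_q)^{\ord_q\omega}\,d\zeta .
\end{equation}
This limit has order $-c-1$ at $\infty$. If $T$ consists of poles, it has at least two finite poles and no finite zero. Otherwise it has a pole at $\infty$, at least one finite pole and at most one zero. In both cases it has a nonzero residue, by Lemma~\ref{lem:one}. By \eqref{eq:limres}, some $\eps\rho^{-c}\lambda_S$ thus has a finite nonzero limit. The set $S$ must be nonempty and proper, so $\lambda_S\asymp1$ and $\eps\rho^{-c}\asymp1$.

If two of the $\zeta_q$ were equal, they would come from a cluster $T'\subsetneq T$ for the coordinate $\zeta$. Its weight would be negative if it consisted of poles, and greater than $c\geq0$ otherwise. So $T'$ would be admissible of nonzero weight. The first part, applied to $T'$, would then force $\eps\rho^{-c}$ to tend to $0$ or $\infty$, a contradiction.
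\end{proof}

\begin{prop}\label{prop:proper}
The map $\widehat\cH\to\cB$ is proper. In particular, each $\widehat\cF_\lambda$ is a compact Riemann surface.
\end{prop}

\begin{proof}
As $\cH_\cB$ is dense in the manifold $\widehat\cH$, it suffices to show that a sequence as above has a convergent subsequence. List the $n_1+n_2$ roots of $L$ by increasing modulus, with multiplicity, and rescale $z$ so that the $n_1$-th is $1$. Let $I$ and $J$ be the sets of poles that tend to $0$ and to $\infty$, and let $K$ consist of the others. Then $c_1\geq1$ and $c_2\geq0$. The clusters at $0$ and $\infty$, if present, have weights $c_1$ and $c_2$, so all clusters are admissible. We can define $\eps$ by
$$L=\eps z^{-c_1}\prod_{i\in I}(1-q_i/z)^{b_i}\prod_{j\notin I}(1-z/q_j)^{b_j}.$$
There are three cases, and we apply Lemma~\ref{lem:cluster} in each.

\emph{Suppose that $\eps\to\infty$.} By \eqref{eq:limres}, the nonempty set $S$ of poles tending to $1$ satisfies $\lambda_S\to0$, so $S=[p]$. This cluster has weight $-(a+1)$. In the normal form (Z) we thus have $\tau\asymp\rho$, and the $x_j$ have distinct finite limits. So $(\tau,v)$ converges in $U$.

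\emph{Suppose that $\eps\asymp1$.} Every cluster has weight $0$. Hence $I=\emptyset$, and the poles of $K$ have distinct limits. If $J=\emptyset$, the sequence converges in $\cH$. Otherwise $c_2=0$, and the ratios $q_{\min J}/q_j$ for $j\in J$ have distinct limits in $\CC^*$. The sequence then converges in the normal form (H) of the partition $K\sqcup J$.

\emph{Suppose that $\eps\to0$.} Every cluster has positive weight. Hence $c_2>0$, and the poles of $K$ have distinct limits. In the normal form (V) we have $\tau^\ell\asymp\eps$. The clusters at $0$ and $\infty$, if present, therefore have diameters $\asymp\tau^{m_1}$ and $\asymp\tau^{m_2}$. So the $x_i$ have distinct limits in $\CC^*$, as do the $y_j$, and $(\tau,v)$ converges in $U$.
\end{proof}

\subsection{The multi-scale closure}

Let $\MS(\mu)$ be the variety underlying the multi-scale compactification of $\PP\cH=\mathcal M_{0,p+2}$. We use two of its basic properties.
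\begin{itemize}
\item[(M1)] It is normal and projective, and the map to $\overline{\mathcal M}_{0,p+2}$ that records the stable curve is a morphism. In fact it is the normalization of a blowup of $\overline{\mathcal M}_{0,p+2}$ \cite[Theorem~7.4]{CGHMS}.
\item[(M2)] Let a sequence $[\omega]$ in $\PP\cH$ converge to $e\in\MS(\mu)$. Suppose that $\eps'\omega$ and $\eps''\omega$ converge to nonzero forms on two components of the stable curve of $e$. Then $\eps'\asymp\eps''$ if and only if these components are on the same level of $e$. This is part of the definition of the topology in \cite{BCGGM}.
\end{itemize}

Since $\lambda\neq0$, scaling changes the residues, so $\cF_\lambda\to\PP\cH$ is an injective immersion. The cross-ratios $q_i/q_j$ are meromorphic on $\widehat\cF_\lambda$. This map therefore extends to a holomorphic map $\nu\colon\widehat\cF_\lambda\to\MS(\mu)$, whose image is $\overline\cF_\lambda$.

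\begin{prop}\label{prop:MS}
The map $\nu$ is an embedding. Hence $\overline\cF_\lambda\cong\widehat\cF_\lambda$.
\end{prop}

\begin{proof}
The stable curve of a boundary point consists of the spheres that carry its limit forms, together with a sphere containing $z_1,z_2$ in case (Z). It is smooth only in (V) with $I=J=\emptyset$, and then it carries a form with zero residues. So it is never the curve of a point of $\cF_\lambda$.

The curve determines the normal form, as in Section~\ref{sub:boundary}, and it determines the limit forms up to scale. The residues fix the scales of $\eta,\eta_1,\eta_2$. Thus the curve determines $v$ up to the deck transformations of the coverings of Section~\ref{sub:normal}.

Leave aside, for the moment, the case (V) with $I,J\neq\emptyset$. In all other cases the deck group is $G$, so the curve determines the boundary point. Moreover, some local holomorphic function on $\overline{\mathcal M}_{0,p+2}$ pulls back to $\tau$ times a unit, so $\nu$ is an immersion. With $i\in I$, $j\in J$ and $k=\min K$, we can take $q_1/q_p-1$ in (Z) and $q_i/q_j$ in (H). In (V) we take $q_i/q_k$ or $q_k/q_j$, or, if $I=J=\emptyset$, the function $\Res_{q_k}\eta_0$ of $u$, which pulls back to $\tau\lambda_k$.

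In the remaining case, let $e$ be the image of the boundary point. The functions $s=q_i/q_k$ and $t=q_k/q_j$ pull back to $\tau^{m_1}x_i$ and $\tau^{m_2}y_j$, where $m_1=c_2/g$ and $m_2=c_1/g$ are coprime. Choose integers with $r_1m_1+r_2m_2=1$, and put
$$\sigma=s^{m_2}t^{-m_1},\qquad \tau'=s^{r_1}t^{r_2},\qquad\text{so that}\qquad\sigma^g=s^{c_1}t^{-c_2},\qquad(\tau')^{m_1}=s\,\sigma^{-r_2}.$$
Formula \eqref{eq:zoom} holds whatever the residues are. It shows that, along any sequence of $\PP\cH$ tending to $e$, the ratio of the scaling factors of the two outer components is $\asymp\sigma^{g}$. Along $\cF_\lambda$ we have $\sigma=x_i^{m_2}y_j^{-m_1}\asymp1$. By (M2), the two components are on the same level of $e$, and so $\sigma^{\pm1}$ is bounded on $\PP\cH$ near $e$. Then $\tau'$ is bounded too. By normality, $\sigma$ and $\tau'$ are holomorphic at $e$.

Now $\tau'$ pulls back to $\tau x_i^{r_1}y_j^{r_2}$, so $\nu$ is an immersion. There are $c_1c_2/\ell=g$ boundary points with the given curve, obtained by multiplying $x$ and $y$ by $c_1$-th and $c_2$-th roots of unity. The function $\sigma$ takes $g$ different values on them, so their images are distinct.
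\end{proof}

\section{The translation structure of isoresidual curves}\label{sec:translation}

\subsection{Zeros and poles of $\omega_\lambda$}

By a \emph{unit} at a boundary point we mean a nonvanishing holomorphic function of the coordinates $(\tau,\lambda)$.

\begin{prop}\label{prop:orders}
At each boundary point, $\omega_\lambda$ is a unit times $\tau^{-\ell-1}d\tau$. Its residue is $\lambda_J$ in {\rm(H)} and $m_2\lambda_J-m_1\lambda_I$ in {\rm(V)}. Each $\widehat\cF_\lambda$ contains a boundary point of type {\rm(H)} or {\rm(V)}.
\end{prop}

\begin{proof}
The coefficients of $\tau^{-\ell}L$ are holomorphic in $(\tau,v)$. At $\tau=0$ its constant term is $\pm\binom{a+2}{n_1}$ in (Z) and $\kappa$ in (H). In (V) it is the constant term of the Laurent polynomial of $\eta_0$, which is nonzero by Corollary~\ref{cor:residueless}. So $L_0$ is a unit times $\tau^\ell$.

The extreme coefficients of $L$ show that $\Delta$ is a unit times $\tau^N$, where $N$ equals
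$$-(a+1)(a+2),\qquad n_1n_2,\qquad n_2(\ell+m_1b_I)+n_1(\ell+m_2b_J)$$
in (Z), (H) and (V) respectively. Since $N\neq0$, the first claim follows from \eqref{eq:key}.

By the exactness of \eqref{eq:exact}, the residue of $\omega_\lambda$ is $-\sum_j\lambda_j\ord_\tau q_j$. This is $-\lambda_I=\lambda_J$ in (H) and $m_2\lambda_J-m_1\lambda_I$ in (V).

Finally, $\Delta$ is meromorphic on the compact curve $\widehat\cF_\lambda$, with a pole at each of the $f(a,p)\geq1$ points of type (Z). So it has a zero, which must be of type (H) or (V).
\end{proof}

\begin{ex}
For $\mu=(1,1,-2,-1,-1)$ there are two boundary points of each type, and $\omega_\lambda$ lies in $\cH(2,2,-1,-1,-2,-2)$. The function $\Delta$ has two poles of order $12$, and its zeros have orders $4,4,8,8$.
\end{ex}

\subsection{Periods of saddle connections}

\begin{prop}\label{prop:saddle}
The period $P$ of a saddle connection of $(\widehat\cF_\lambda,\omega_\lambda)$ is $\lambda_S$ for some nonempty proper $S\subset[p]$.
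\end{prop}

\begin{proof}
The interior of the saddle connection is a smooth family of forms $\omega_t$, for $0<t<1$, with zeros at $0,\infty$ and $\dot w=P$. Put $\varphi_t=\omega_t/P$. We will find two horizontal saddle connections of $\varphi_{1/2}$ from $z_1$ to $z_2$, one coming from each end of the family.

Both ends are zeros of $\omega_\lambda$, so they are of type (Z). At such a point, use the coordinate $\zeta$ and fix a closed disk $D$ around the zero of $\eta$ that contains no pole. As $\tau\to0$, the form $\omega$ tends to $\eta$ uniformly on $D$. The flat distance between $z_1$ and $z_2$ tends to $0$, while their distance to $\partial D$ stays bounded below. A shortest path from $z_1$ to $z_2$ thus lies inside $D$ and is a saddle connection. Its period is the branch of $w$ that tends to $0$ with $\tau$. Consequently $\varphi_t$ has a saddle connection from $z_1$ to $z_2$ of period $t$ when $t$ is near $0$, and one of period $t-1$ when $t$ is near $1$.

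To transport them, write $\dot\varphi_t=dh_t$ with $h_t(0)=0$ and $h_t(\infty)=1$. Choose a smooth real function $\chi$ on the sphere that equals $0$ near $0$ and $1$ near $\infty$. By Section~\ref{sub:periods},
$$X_t=\frac{\chi-h_t}{\varphi_t}$$
is a smooth time-dependent vector field on the whole sphere. It vanishes at the zeros and equals $\dot q_j$ at $q_j$. Its flow $\Phi_t$, normalized by $\Phi_{1/2}=\mathrm{id}$, therefore fixes the zeros and follows the poles. Away from the poles, Cartan's formula gives
$$\frac{d}{dt}\,\Phi_t^*\varphi_t=\Phi_t^*\bigl(dh_t+d(\chi-h_t)\bigr)=\Phi_t^*d\chi .$$
The right-hand side is real, so $\Phi_t^*\operatorname{Im}\varphi_t$ is constant. Hence the flow carries horizontal saddle connections to horizontal saddle connections. The same formula shows that the period of a transported path from $z_1$ to $z_2$ has derivative $1$.

We conclude that $\varphi_{1/2}$ has horizontal saddle connections from $z_1$ to $z_2$ of periods $\frac12$ and $-\frac12$. They are distinct leaves, so their interiors are disjoint. The first, followed by the reverse of the second, is a simple loop on which $\omega_{1/2}$ has period $P$. By the residue theorem $P=\lambda_S$, where $S$ is the set of poles to the left of this loop. As $P\neq0$, the set $S$ is nonempty and proper.
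\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
By Propositions~\ref{prop:proper} and~\ref{prop:MS}, the closure $\overline\cF_\lambda$ is the compact Riemann surface $\widehat\cF_\lambda$. The form $\omega_\lambda$ has no zero or pole on $\cF_\lambda$, by Lemma~\ref{lem:periods}. By Proposition~\ref{prop:orders}, it has a zero of order $a$ at each point of type (Z) and a pole of order $\ell+1$ at each other boundary point. That proposition also gives the residues and the existence of a pole, and Proposition~\ref{prop:boundary} gives the numbers of points. This proves (1), (2) and (3).

Statement (5) is Proposition~\ref{prop:saddle}. It leaves only finitely many directions for saddle connections. In each direction, only $a+1$ trajectories leave each of the $f(a,p)$ zeros. This proves (4).

The manifold $\widehat\cH$ is connected, since its dense subset $\cH_\cB$ is the complement of a proper analytic subset of $\cH$. By Ehresmann's theorem, the proper submersion $\widehat\cH\to\cB$ is a fiber bundle. The connected components of its fibers are therefore parametrized by a connected covering $\cB'$ of $\cB$. They form a holomorphic family of compact Riemann surfaces over $\cB'$, each carrying a meromorphic one-form. By Proposition~\ref{prop:orders}, the zeros and poles of these forms stay distinct and keep their orders. We obtain a continuous map from $\cB'$ to a single stratum, and its image lies in one connected component. This proves (6) and (7).
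\end{proof}

\end{document}
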